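\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
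\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}

\title{Split real Higgs bundles in the singular fibres\\ of the Hitchin fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Schaposnik, the Higgs bundles for a split real form $G$ meet each smooth Hitchin fibre in its points of order two. We extend this description to the whole Hitchin base, for every simple group. Except in rank one and genus two, the normalised real locus is recovered from the covering by points of order two as the Proj of a weighted ramification divisor. We then show that a fibre has finitely many real points if and only if an associated threefold has only ADE singularities. In that case the local rings of the real fibre are cohomology rings of compact symmetric spaces.
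\end{abstract}

\section{Overview and statement of results}

Higgs bundles have been used to study surface group representations into split real groups since Hitchin's construction of the Teichm\"uller component \cite{H}. Let $\Sigma$ be a compact Riemann surface of genus $g\geq2$ with canonical bundle $K$. Let $G^c$ be a connected complex simple group of rank $r$, and $G$ the group of real points of its split form. The $G$-Higgs bundles define a closed subvariety $\cL$ of the moduli space $\cM_{G^c}$, which we call the \emph{real locus}. We write $\cL_a$ for its intersection with the fibre over $a$ of the Hitchin map
\[h:\cM_{G^c}\to\cA,\qquad n:=\dim\cA=(g-1)\dim G^c.\]
Schaposnik proved that over the regular locus $\cA_{reg}$ the set $\cL_a$ consists of the points of order two of the fibre, the origin included \cite[Theorem 4.12]{S}. The monodromy of this covering was studied in \cite{S} for $SL(2)$, and by Baraglia \cite{Ba} for special and general linear groups.

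Less is known over the rest of the base. Garc\'ia-Prada and Pe\'on-Nieto \cite{GP} and Hameister and Morrissey \cite{HM} describe the real Higgs bundles whose Higgs field is everywhere regular, and Fr\"uh \cite{Fr} treats Higgs fields whose centraliser has constant dimension. Horn \cite{Ho} counts real points in singular fibres for $SL(2,\C)$. For special linear groups and reduced spectral curves the question concerns theta characteristics on singular curves. There the role of ADE singularities was found by Piontkowski \cite{Pi}, and multiplicities for certain singularities were computed by Pacini \cite{Pa}.

In this paper we consider all simple groups and all fibres, with no condition on the Higgs field. After setting up the background in Section \ref{sec:back}, we show in Section \ref{sec:whole} that the points of order two determine the real locus everywhere, up to normalisation. Let $\cN$ be the normalisation of $\cL$, and let $\cZ\to\cA$ be the normalisation of $\cA$ in the covering by points of order two. We shall see that each prime ramification divisor of $\cZ$ lies over a hypersurface of $\cA$ whose general member is tangent to the discriminant at exactly one of its smooth points. That point lies on the wall of a long or of a short root, and so the ramification divisor splits as $R_{\rm long}+R_{\rm short}$. Put
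\[R=R_{\rm long}+q\,R_{\rm short},\]
where $q$ is the ratio of the squared root lengths. In the simply laced case all roots count as long.

\begin{theorem}\label{A}
Suppose that $(r,g)\neq(1,2)$. Then the algebra $\bigoplus_{m\geq0}H^0(\cZ,\cO(mR))$ is finitely generated, and over the whole Hitchin base
\[\cN\cong\Proj\bigoplus_{m\geq0}H^0(\cZ,\cO(mR)).\]
The map $\cN\to\cZ$ contracts no divisor. If $G^c$ is simply laced, then $R$ is a canonical divisor of $\cZ$ and the canonical class of $\cN$ is ample.
\end{theorem}

In Sections \ref{sec:fin} and \ref{sec:inf} we find exactly where the real fibre stays finite. Pulling back a Slodowy slice along $a\in\cA$ gives, locally over $\Sigma$, a threefold $Y_a$ (see Section \ref{sec:Y}). Threefolds of this kind were introduced in \cite{DDP}, and in \cite{Be} for the folded types.

\begin{theorem}\label{B}
For every $G^c$, every $g\geq2$ and every $a\in\cA$, the set $\cL_a$ is finite if and only if all singular points of $Y_a$ are isolated of type ADE.
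\end{theorem}

For special linear and symplectic groups the condition says that the spectral curve is reduced with ADE singularities. For the former, over reduced spectral curves, it is the dichotomy of \cite{Pi}. We can also say how the points of order two collide.

\begin{theorem}\label{C}
Suppose that $\cL_a$ is finite, and let $(P,\Phi)$ be a $G$-Higgs bundle over $a$. The Hitchin map is flat on the deformation space of $(P,\Phi)$, and the local ring of its fibre is
\[H^*(U/U',\C),\]
where $U/U'$ is a compact symmetric space with $U'$ connected and $\rk U'=\rk U$. If $G^c$ is simply laced, the simple factors of $U$ have the Dynkin types of the singular points of $Y_a$.
\end{theorem}

Cohomology rings of homogeneous spaces occur in a similar way on upward flows, in the work of Hausel and Hitchin described in \cite{Ha} and in that of Gonz\'alez and Hausel \cite{GH}. We close with examples and open questions in Section \ref{sec:further}.

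\section{Higgs bundles for split real forms}\label{sec:back}

In this section we recall the Lie theory that we need, and introduce two local objects: a space of Hecke modifications and the threefold $Y_a$.

\subsection{The symmetric pair}

Let $\fg$ be the Lie algebra of $G^c$, with Killing form $B$ and exponents $1=m_1\leq\dots\leq m_r$. Fix a principal three dimensional subalgebra, with semisimple element $\rho^\vee$, lowering element $f_0$, highest weight vectors $e_1,\dots,e_r$ and associated Borel subalgebra $\fb$. The basic invariants $\chi=(p_1,\dots,p_r):\fg\to\fc=\C^r$ are chosen so that $\kappa(c)=f_0+\sum c_ie_i$ is a section of $\chi$.

The involution $\sigma$ of \cite{H} acts as $-1$ on $f_0$ and on the $e_i$. It fixes $\rho^\vee$ and the coroot $\psi^\vee$ of the highest root. If all $m_i$ are odd, it acts on a root space of height $j$ by $(-1)^j$. Write $\fg=\fh\oplus\fm$ for its complex eigenspaces and $H=(G^c)^\sigma$. There is a Cartan subalgebra $\fa\subset\fm$, and $\fc=\fa/W$. Superscripts will denote centralisers. We use the following consequences of the work of Kostant and Rallis \cite{KR}.

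\begin{itemize}
\item[(K1)] For $y\in\fm$ one has $\dim\fm^y=r+\dim\fh^y$, and $y$ is regular if and only if $\fh^y=0$. Each fibre of $\chi|_\fm$ consists of finitely many $H$-orbits, exactly one of which is semisimple.
\item[(K2)] The map $(k,c)\mapsto\Ad(k)\kappa(c)$ from $H\times\fc$ to the regular elements of $\fm$ is \'etale, and it is onto if $G^c$ is adjoint. The stabiliser in $H$ of a regular element is the $2$-torsion of its centraliser in $G^c$.
\item[(K3)] Let $y=y_s+y_n$ be a Jordan decomposition with $y_s\in\fa$, and let $\fl=\fg^{y_s}$ have centre $\fz$. Then $\sigma$ is the split involution on each simple factor $\fl_i$ of $\fl$. The map $H\times(\fl\cap\fm)\to\fm$ is smooth at $(1,y)$, and $\fa/W_\fl\to\fc$ is \'etale at the image of $y_s$. Hence an arc through $y$, or a family of such arcs, is conjugate to the sum of an arc in $\fz$ and arcs $\gamma_i$ in $\fl_i\cap\fm$.
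\item[(K4)] The \emph{Jordan class} of $y$ consists of the conjugates of the elements $s+y_n$ with $s\in\fz$ and $\fg^s=\fl$. There are finitely many Jordan classes. Each is smooth, with tangent space $[\fh,y]\oplus\fz$ at $y$ and codimension $\rk[\fl,\fl]+\dim\fh^y$.
\end{itemize}

In particular the irregular elements have codimension two in $\fm$. The irregular classes of codimension two are the semisimple ones with $[\fl,\fl]\cong\mathfrak{sl}_2$, and there is one for each root length.

\subsection{The real locus}

A $G$-Higgs bundle, or simply a \emph{pair}, consists of an $H$-bundle $P$ and a section $\Phi$ of $\fm_P\otimes K$. We write $(E,\Phi)$ for the induced $G^c$-Higgs bundle, and call the pair semistable if $(E,\Phi)$ is. The real locus $\cL$ is the image of the semistable pairs in $\cM_{G^c}$. It is proper over $\cA$, and corresponds to the reductive representations of $\pi_1(\Sigma)$ with values in $G$ \cite{GGM,Sch}. The \emph{Hitchin pair} over $a$ has Higgs field $\kappa(a)$, and its bundle is induced from $K^{1/2}$ by $2\rho^\vee$. Let $\cA_{red}$ be the set of those $a$ whose discriminant does not vanish identically.

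\begin{lemma}\label{red}
Let $a\in\cA_{red}$. Every pair over $a$ induces a polystable $G^c$-Higgs bundle, and only finitely many pairs induce a given one. The set $\cL_a$ is the whole fixed point set in $h^{-1}(a)$ of $\Theta:(E,\Phi)\mapsto(\sigma E,-\sigma\Phi)$.
\end{lemma}

\begin{proof}
At a general point of $\Sigma$ the centraliser of $\Phi$ is a Cartan subalgebra on which $\sigma=-1$. No proper $\sigma$-stable parabolic subalgebra contains it. Thus the pair is stable, and $(E,\Phi)$ is polystable by \cite{GGM}.

At such a point, an isomorphism $(E,\Phi)\cong\Theta(E,\Phi)$ has the form $\tau\sigma$, with $\tau$ in a maximal torus inverted by $\sigma$. It is therefore an involution conjugate to $\sigma$, and defines a pair. These isomorphisms form a torsor under the diagonalisable group ${\rm Aut}(E,\Phi)$, and conjugating by an automorphism amounts to multiplying by its square. So they fall into finitely many classes.
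\end{proof}

\subsection{Hecke modifications}

Let $\tilde H$ be the fixed group of $\sigma$ in the simply connected cover of $G^c$, and ${\rm Gr}=\tilde H((t))/\tilde H[[t]]$ its affine Grassmannian. For $\gamma\in\fm[[t]]$ consider the closed ind-subscheme
\[X_\gamma=\{k\in{\rm Gr}:\ \Ad(k^{-1})\gamma\in\fm[[t]]\},\]
and let $\hat X_\gamma$ be its completion at the base point. If $\gamma$ is the germ $\Phi_x$ of a Higgs field at $x\in\Sigma$, then each point of $X_\gamma$ defines a modification of the pair at $x$ with the same invariants.

By (K2), an infinitesimal deformation with fixed invariants is uniquely trivial wherever $\Phi$ is regular. Hence for $a\in\cA_{red}$,
\begin{equation}\label{product}
\{\text{deformations of }(P,\Phi)\text{ over }a\}=\prod_{x\in\Sigma}\hat X_{\Phi_x},
\end{equation}
where the factor at $x$ is a reduced point if $\Phi(x)$ is regular. In the notation of (K3) one has
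\begin{equation}\label{levi}
\hat X_\gamma\cong\prod_i\hat X_{\gamma_i},\qquad \prod_iX_{\gamma_i}\hookrightarrow X_\gamma .
\end{equation}
The next lemma adapts the local constancy of affine Springer fibres \cite[Section 3.5]{N}.

\begin{lemma}\label{jet}
If $\gamma$ is regular semisimple over $\C((t))$, then $\hat X_{\gamma'}\cong\hat X_\gamma$ for all $\gamma'$ that agree with $\gamma$ to sufficiently high order.
\end{lemma}

\begin{proof}
By the implicit function theorem over $\C((t))$, after conjugating $\gamma'$ by an element of $\tilde H[[t]]$ close to $1$ we may assume that $[\gamma,\gamma']=0$. The gradients $\nabla p_i$ at either element form a basis of the common centraliser. If $\gamma'$ is close enough to $\gamma$, then $\gamma-\gamma'$ has coefficients in $\C[[t]]$ in both bases. Since the $\nabla p_i$ are equivariant polynomial maps, $\Ad(k^{-1})\gamma$ is integral exactly when $\Ad(k^{-1})\gamma'$ is.
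\end{proof}

\subsection{The associated threefolds}\label{sec:Y}

If $\fg$ is simply laced put $\fg'=\fg$. Otherwise let $\fg\subset\fg'$ be the fixed algebra of a diagram automorphism, as in the list below. The adjoint quotient of $\fg'$, restricted to a subregular slice, is the miniversal deformation of the Du Val singularity of type $\fg'$. Its singular points over the class of a semisimple element $s$ correspond to the simple factors of $(\fg')^s$, and near each of them it is induced from the family of that factor \cite{Sl}.

Let $F(x,y,z;c)=0$ be the restriction of this family to $\fc$. In the folded cases it is miniversal among the deformations that preserve a symmetry \cite{Sl}. With $a_d$ denoting a basic invariant of degree $d$, the equations and symmetries are
\[
\begin{array}{lll}
C_r\subset A_{2r-1}:& yz+x^{2r}+a_2x^{2r-2}+\dots+a_{2r}, & x\mapsto-x,\\
B_r\subset D_{r+1}:& z^2+xy^2+x^r+a_2x^{r-1}+\dots+a_{2r}, & y\mapsto-y,\\
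F_4\subset E_6:& z^2+x^3+y^4+a_2xy^2+a_6y^2+a_8x+a_{12}, & y\mapsto-y,\\
G_2\subset D_4:& z^2+x^3+y^3+a_2xy+a_6, & (x,y)\mapsto(\omega x,\omega^2y),
\end{array}
\]
where $\omega=e^{2\pi i/3}$. For an arc $a(t)$ in $\fc$, and so for $a\in\cA$ in a local coordinate $t$, we define
\[Y_a=\{(x,y,z,t):F(x,y,z;a(t))=0\}.\]
Its singularities are isolated exactly when $a$ is not contained in the discriminant. A simple factor of $\fg^s$ is obtained by folding an orbit of simple factors of $(\fg')^s$. Hence, in (K3), the singularities of $Y_{\chi(\gamma)}$ over $t=0$ are those of the $Y_{\chi(\gamma_i)}$, possibly repeated in the folded cases. We call a singularity \emph{simple} if it is of type ADE.

\section{The real locus over the whole Hitchin base}\label{sec:whole}

We shall first bound the dimension of a family of pairs, and then use the bound to describe the divisors of $\cN$. Theorem \ref{A} will follow from a computation of the determinant line bundle. A general point of a family is always chosen so that the discrete data attached to it below are locally constant.

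\subsection{A dimension estimate}

The deformations of a pair are governed by the complex $C=[\fh_P\xrightarrow{\ad\Phi}\fm_P\otimes K]$, whose Euler characteristic is $-n$. Let $Q$ be its cokernel, and $\cF\subset\fm_P$ the sheaf of sections that commute with $\Phi$. Then $Q/Q_{tors}=\cF^*\otimes K$. The tangent space $T=\mathbb H^1(C)$ surjects onto $H^0(Q)$, and hence onto $H^0(\cF^*\otimes K)$, while $\mathbb H^2(C)=H^0(\cF)^*$.

Let $\fl$ and $\fz$ be attached as in (K3) to the value of $\Phi$ at a general point of $\Sigma$. Let $\pi:\tilde\Sigma\to\Sigma$ be the normalisation of a component of the reduced cameral curve that lies in $\fz\otimes K$, and let $\Gamma$ be its Galois group. The semisimple part of $\Phi$ is given by an equivariant section $\lambda$ of $\fz\otimes\pi^*K$. Put
\[\cF^\flat=(\pi_*\cO\otimes\fz)^\Gamma.\]
The projection $\fl\to\fz$ defines a map $\cF\to\cF^\flat$, $\zeta\mapsto\bar\zeta$. Indeed, for each weight $\beta$ of $\fz$ on $\fg$, the function $\beta(\bar\zeta)$ is an average of eigenvalues of $\ad\zeta$, and so has no poles. We denote the image of this map by $\bar\cF$, its kernel by $\cF_0$, and the radical of $B$ on $\cF$ by $\cU\subset\cF_0$.

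Generically $\cU$ is the part of positive weight for an $\mathfrak{sl}_2$-triple through the nilpotent part of $\Phi$, so its sections are nilpotent. By (K1), $\cF_0=0$ exactly when $a\in\cA_{red}$. If $\rk\cF_0=1$, then $[\fl,\fl]\cong\mathfrak{sl}_2$ and $\cF_0=\cU$.

Suppose now that $a\in\cA_{red}$. Then $T=H^0(Q)$, and the gradients $\nabla p_i(\Phi)$ embed $\cJ=\bigoplus K^{-m_i}$ in $\cF$. The derivative of $h$ is given by pairing with these gradients, so its kernel is $H^0(Q_{tors})$. At each point of $\Sigma$,
\begin{equation}\label{length}
{\rm length}\,Q_{tors}={\rm length}\,\cF/\cJ={\rm length}\ {\rm coker}\,d\chi_\Phi .
\end{equation}
To see this, note that the complex $\fh\xrightarrow{\ad y}\fm\xrightarrow{d\chi_y}\C^r$ on $\fm$ is exact outside codimension two. Its determinant is therefore constant, and its two homology modules along $\Phi$ have the same length.

We say that a pair is \emph{of Levi type} if it reduces to the centraliser of a non-zero element of $\fa$. By (K1), this happens whenever $\cF$ has a non-zero global section that is generically semisimple: such a section has constant eigenvalues, and so is semisimple everywhere.

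\begin{lemma}\label{estimate}
Let $(P,\Phi)$ be a general point of an integral substack $D$ of the stack of pairs, and suppose that it is not of Levi type. Then
\begin{equation}\label{est1}
\dim D\leq n-(g-1)\rk\cF_0+\deg\cU.
\end{equation}
If $a\in\cA_{red}$, then $H^0(\cF)=0$, the tangent space to the fibre of $h|_D$ lies in $\bigoplus_xt_xQ_{tors,x}$ for local coordinates $t_x$, and
\begin{equation}\label{est2}
n-\dim D\geq\sum_{x\in\Sigma}\dim\fh^{\Phi(x)}+\big(h^1(\cF)-h^1(\cF^\flat)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $T_D\subset T$ be the tangent space of $D$. We first apply the classical argument for equigeneric families of curves (cf.\ \cite{DH}). Along a curve in $D$ with parameter $\epsilon$, the covering $\pi$ has the local form $t=t_0(\epsilon)+u^e$, and $\lambda=\ell(u,\epsilon)\,dt$ with $\ell$ holomorphic. The derivative of $\lambda$ at fixed $t$ is
\[\dot\lambda=(eu^{e-1}\ell_\epsilon-t_0'\ell_u)\,du,\]
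which is holomorphic. Since the generic Jordan class is constant along $D$, the image of this tangent vector in $H^0(\cF^*\otimes K)$ is $\zeta\mapsto B(\bar\zeta,\dot\lambda)$. So the image of $T_D$ has dimension at most $\dim H^0(K_{\tilde\Sigma}\otimes\fz)^\Gamma=h^1(\cF^\flat)\leq h^1(\bar\cF)$, whereas that of $T$ has dimension $h^1(\cF)$. As $\dim T-\dim\mathbb H^0(C)=n+h^0(\cF)$, we obtain
\[\dim D\leq n+h^0(\cF)-h^1(\cF)+h^1(\bar\cF)=n-(g-1)\rk\cF_0+\deg\cF_0+h^0(\bar\cF).\]

For (\ref{est1}) it remains to show that $\deg\cF_0\leq\deg\cU-h^0(\bar\cF)$. Let $\cV$ be the torsion free quotient of $\cF$ whose kernel is generically $\fz\oplus\cU$. The form $B(\zeta,\zeta')-B(\bar\zeta,\bar\zeta')$ is holomorphic and generically non-degenerate on $\cV$, so $\deg\cV\leq0$. Let $\bar\cF'\subset\bar\cF$ be the image of the kernel of $\cF\to\cV$. Then there is an isomorphism of torsion sheaves
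\[\bar\cF/\bar\cF'\cong\cV/(\cF_0/\cU).\]
A global section $\xi$ of $\bar\cF'$ has constant eigenvalues, and near each point it is the semisimple part of a holomorphic section $\zeta$ of $\cF$. Thus $\ad\xi$ is a polynomial in $\ad\zeta$ with constant coefficients, and $\xi\in H^0(\cF)$. By hypothesis $\xi=0$. The torsion sheaves above therefore have length at least $h^0(\bar\cF)$, which gives the required inequality.

Now let $a\in\cA_{red}$. All sections of $\cF$ are generically semisimple, so $H^0(\cF)=0$ and $\dim T=n$. By generic smoothness, the tangent space to the fibre of $h|_D$ is $T_D\cap H^0(Q_{tors})$. Along this fibre $\Phi(x)$ stays in one $H$-orbit at each zero $x$ of the discriminant, by (K1). So the tangent vectors vanish in $Q|_x=\fm/[\fh,\Phi(x)]$, that is, they lie in $t_xQ_{tors,x}$. This subspace has codimension $\dim Q|_x-r=\dim\fh^{\Phi(x)}$ in $Q_{tors,x}$. Together with the first paragraph, this proves (\ref{est2}).
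\end{proof}

If $\fg_1\subset\fg$ is a proper reductive subalgebra with centre of dimension $c$, then
\begin{equation}\label{proper}
(g-1)\dim\fg_1+c\leq n-2\quad\text{if }(r,g)\neq(1,2),
\end{equation}
and the left side is at most $n-1$ in the excluded case. For $c=0$ this holds because $\fg_1$ has codimension at least two. For $c>0$, the algebra $\fg_1$ lies in a Levi subalgebra of corank at least $c$, which has codimension at least $2c+2$ if $r\geq2$, and codimension two if $r=1$.

\begin{proposition}\label{dense}
Each irreducible component of the stack of semistable pairs has dimension $n$, and $h$ is generically \'etale on it.
\end{proposition}

\begin{proof}
By deformation theory each component has dimension at least $n$. By induction on the rank, the semistable pairs for a proper Levi subalgebra $\fl\supset\fa$ form a stack of dimension $(g-1)\dim\fl+\dim\fz<n$. So Lemma \ref{estimate} applies to every component. Semistability gives $\deg\cU\leq0$, and hence $\cF_0=0$. Then (\ref{est2}) shows that $\Phi$ is everywhere regular, so $dh$ is an isomorphism.
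\end{proof}

Thus $\cL$ is the closure of the points of order two, and the Stein factorisation of $h$ gives a proper birational map $\cN\to\cZ$.

\subsection{The divisors of $\cN$}

For the rest of this section we assume that $(r,g)\neq(1,2)$. Let $\cN^\circ\subset\cN$ be the open set on which $(\ad E,\ad\Phi)$ is stable. It contains the Zariski dense representations. Those whose Zariski closure is a given reductive group, with complexified Lie algebra $\fg_1\neq\fg$, depend on at most $(2g-2)\dim\fg_1+2c$ real parameters. There are countably many such groups up to conjugacy, so by (\ref{proper}) the complement of $\cN^\circ$ has codimension at least two.

Over $\cN^\circ$ the Higgs bundles are stable and simple. Hence $\cN^\circ$ is smooth with tangent space $T$, and the adjoint pairs form a universal family over it.

\begin{proposition}\label{divisor}
Let $(P,\Phi)$ be a general point of a prime divisor $D\subset\cN$. Either $\Phi$ is everywhere regular and $h$ is \'etale at $(P,\Phi)$, or the following hold.
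\begin{enumerate}
\item[(a)] The field $\Phi$ is irregular at a single point $x$. Its value there is semisimple, and the centraliser has one pair of roots $\pm\alpha$.
\item[(b)] Evaluation at $x$ is transverse to the Jordan class of $\Phi(x)$.
\item[(c)] The map $h$ is finite of local degree two at $(P,\Phi)$.
\item[(d)] The section $a$ is tangent to the smooth part of the discriminant at $x$, and nowhere else.
\end{enumerate}
\end{proposition}

\begin{proof}
The pair lies in $\cN^\circ$, so every non-zero subsheaf of $\cF$ has negative degree. If $\rk\cF_0\geq2$, or if $\cF_0=\cU$ has rank one, then (\ref{est1}) gives $\dim D\leq n-2$. Hence $a\in\cA_{red}$.

Suppose that $\Phi$ is not everywhere regular. By Lemma \ref{estimate} it is irregular at a single point $x$, the element $y=\Phi(x)$ has $\dim\fh^y=1$, and $h^1(\cF)=h^1(\cF^\flat)$. Moreover $Q_{tors}\cong\C[t]/t^k$ for some $k\geq1$, and the tangent space to the fibre of $h|_D$ is all of $tQ_{tors}$. Let $\fl$ now be the centraliser of $y_s$. The element $y_n$ is subregular in one simple factor $\fl_1$, of rank $r_1$ say, and regular in the others. Let $\mu$ be the Milnor number of the subregular Du Val singularity of $\fl_1$. By \cite{Sl}, $\mu=r_1$ if $\fl_1$ is simply laced, and $\mu\leq2r_1$ always.

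\medskip\noindent\emph{Step 1: $2k\leq\mu+2$.} We may assume that $k\geq2$. Take a Slodowy slice to $y_n$ in $\fl_1$ that is stable under $-\sigma$. This involution preserves $\chi$ and fixes a hyperplane of the slice, and $d\chi$ has rank $r_1-1$ at $y_n$. So the part of the slice in $\fm$ is a family of plane curves, as in the work of Thorne \cite{T}. Its central curve is the section $w=0$ of a Du Val surface $F_0(u,v,w^2)=0$. It therefore has multiplicity $m\leq3$ and Milnor number at most $\mu$.

By (K3) and transversality of the slice, nearby points of the fibre of $h|_D$ give arcs $(u(t),v(t))$ through the origin that satisfy one fixed equation $F_1(u,v,t)=0$. Here $F_1(u,v,0)=0$ is the central curve. By (\ref{length}), $k$ is the smaller of the orders of $\partial_uF_1$ and $\partial_vF_1$ along these arcs. Since $tQ_{tors}\not\subset t^2Q$, the vector $(u'(0),v'(0))$ is not constant along the fibre.

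After a general linear change of $(u,v)$, the number $u'(0)$ is not constant, and $F_1$ may be taken to be a Weierstrass polynomial in $v$ of degree $m$. Let $\delta(u,t)$ be its discriminant. By Teissier's formula, $\ord\delta(u,0)\leq\mu+m-1$. For general $u'(0)$, the order of $\delta(u(t),t)$ equals the multiplicity of $\delta$, and so is at most $\mu+2$. Along the arc, $(\partial_vF_1)^2$ divides $\delta$. The inequality follows.

\medskip\noindent\emph{Step 2: proof of (a) and (b).} Put $j=h^0(\cF(x))$. By Serre duality, the cokernel of $T\to Q|_x$ has dimension $j$. The normal space to the Jordan class of $y$ is a quotient of $Q|_x$ of dimension $\rk[\fl,\fl]+1$. Along $D$ the Higgs field stays in this class at a moving point, so the hyperplane $T_D$ maps into the line spanned by $\Phi'(x)$. The image of $T$ thus has dimension at most two, and
\begin{equation}\label{jlow}
j\geq\rk[\fl,\fl]-1.
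\end{equation}

Since $H^0(\cF)=0$, the sections of $\cF(x)$ span a subsheaf of rank $j$. By (\ref{length}) they lie in $\cJ((k+1)x)$, so they only involve the summands $K^{-m_i}$ with $2m_i\leq k+1$. No non-zero section is a multiple of $\Phi$. Indeed, if $r\geq2$ then $\Phi$ has no zeros and $K^{-1}(x)$ has negative degree. If $r=1$, then $g\geq3$ and $k=1$ by Step 1, and $K^{-1}(2x)$ has negative degree. Hence
\begin{equation}\label{jup}
j\geq1\quad\Longrightarrow\quad r\geq2\ \text{ and }\ 2m_{\max(2,j)}\leq k+1.
\end{equation}

Suppose that $r_1\geq2$, and put $i=\max(2,r_1-1)$. Then $2m_i\leq\mu/2+2$ by (\ref{jlow}), (\ref{jup}) and Step 1. If $\fg$ is simply laced then $m_i\geq i$ and $\mu=r_1$. Otherwise $m_i\geq2i-1$ and $\mu\leq2r_1$. In both cases $4i\leq r_1+4$, which requires both $r_1\geq4$ and $3r_1\leq8$. This is impossible.

So $r_1=1$, and $k=1$ by Step 1. Now (\ref{jup}) gives $j=0$, which proves (b), and (\ref{jlow}) gives $[\fl,\fl]\cong\mathfrak{sl}_2$, which proves (a).

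\medskip\noindent\emph{Step 3: proof of (c) and (d).} Near $x$ the $\mathfrak{sl}_2$ component of $\Phi$ is off-diagonal, with entries $\beta(t)$ and $\gamma(t)$ that vanish at $0$. The cokernel of $T\to Q/t^2Q$ is dual to $H^0(\cF(2x))\subset H^0(\cJ(3x))$. A non-zero section of this sheaf can exist only for $g=2$. It is then a multiple of $\Phi$ with a double pole, whose leading coefficient is a non-zero element of $\fz$. So $T$ surjects onto the $\mathfrak{sl}_2$ component of $Q/t^2Q$.

It follows that the equations $\beta=\gamma=\beta'\gamma'=0$ have codimension three in $\Sigma\times\cN$, and do not hold along $D$. We may therefore take $\beta=\gamma=t$. By (\ref{product}) the fibre of $h$ is given by $(t+b)(t+c)=t^2$, which has length two. This proves (c), and the tangency at $x$.

In particular $h(D)$ is a hypersurface. If $\Gamma$ fixed a non-zero vector of $\fa$, then $a$ would come from the Hitchin base of a proper Levi subgroup, contrary to (\ref{proper}). So $H^0(\cF^\flat)=0$, and $h^1(\cF)=h^1(\cF^\flat)$ forces $\cF=\cF^\flat$. Thus $\cJ=\cF^\flat$ away from $x$. At a second point of tangency, the $\mathfrak{sl}_2$ component of $\Phi/t$ would lie in $\cF^\flat$ but not in $\cJ$. This proves (d).
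\end{proof}

\subsection{The determinant line bundle}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{divisor}, the map $\cN\to\cZ$ contracts no divisor, and $R$ is well defined on both spaces. We shall show that it is ample on $\cN$. In the following computation $H$ is taken in the adjoint group.

Let $V$ be the total space of $\fm\otimes K$ and $V_{reg}$ its regular part. Let $I_{\rm long}$ and $I_{\rm short}$ be the closures of the irregular Jordan classes of codimension two. By (K2), the stack $[V_{reg}/H]$ is stratified by gerbes with finite groups over the strata of the total space of $\bigoplus K^{m_i+1}$. By excision, its rational Chow groups \cite{EG} are generated by pull-backs from that total space. As $CH^2(\Sigma)=0$, we get $CH^2_H(V_{reg})_\Q=0$. Hence
\[c_2(\fg)=c_{\rm long}[I_{\rm long}]+c_{\rm short}[I_{\rm short}]\quad\text{in }CH^2_H(V)_\Q.\]

A general point on the wall of a root $\alpha$ is fixed by a cocharacter of $H$ that is conjugate in $G^c$ to $\alpha^\vee$, and which acts on the normal space with weights $\pm2$. Restricting to this point and this cocharacter gives $-\frac12B(\alpha^\vee,\alpha^\vee)=-4c_\alpha$. So $c_{\rm short}=q\,c_{\rm long}$ and $c_{\rm long}>0$.

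We pull this identity back to $\Sigma\times\cN^\circ$ by the universal pair, and push it forward to $\cN^\circ$. By Grothendieck--Riemann--Roch the left side becomes the class of $\det R\Gamma(\Sigma,\ad E)^{-1}$. By Proposition \ref{divisor}(a) and (b), the right side becomes $c_{\rm long}R$.

A power of the inverse determinant of cohomology is ample on the moduli space of Higgs bundles with trivial determinant \cite{Si}, and $\cN$ maps finitely to that space by the adjoint representation. Since $\cN$ is normal and $\cN\setminus\cN^\circ$ has codimension at least two, $R$ is $\Q$-Cartier and ample on $\cN$. Therefore its section ring is finitely generated, with Proj equal to $\cN$. As no divisor is contracted, $H^0(\cN,\cO(mR))=H^0(\cZ,\cO(mR))$. The last assertion follows from Proposition \ref{divisor}(c) and the Hurwitz formula.
\end{proof}

\begin{remark}
The excluded case is a true exception. For $r=1$ and $g=2$, the Higgs bundles $(L\oplus L^*,0)$ with $\deg L=0$ form a divisor in the threefold $\cL$, and $h$ contracts it to a point.
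\end{remark}

\section{Fibres with simple singularities}\label{sec:fin}

In this section we prove Theorem \ref{C} and one half of Theorem \ref{B}. The base $\cA$ may be too small to deform the singularities of $Y_a$ versally, so we shall move each of them to an auxiliary curve of large genus and apply Theorem \ref{A} there.

Let $a$ be an arc with $a(0)=0$, and suppose that $Y_a$ has a simple singularity at the origin. Its miniversal deformation, preserving the symmetry in the folded cases, has base $V/W_Y$ for a Weyl group $W_Y$ acting on its reflection representation $V$. The singular fibres lie over the image of the mirrors. For simply laced $\fg$ this is the theorem of Brieskorn and Arnold, and $W_Y$ has the type of the singularity \cite{AGV}. In types $B$, $C$ and $F_4$, the germ is the double of one of the simple boundary singularities $B_k$, $C_k$, $F_4$, and the statement is in \cite{Ar}. In type $G_2$ one must have $\ord a_6=2$, so the germ is the surface $D_4$ with a square added, and the family is that of Section \ref{sec:Y}. If $Y_a$ is smooth at the origin, we let $W_Y$ be trivial.

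\begin{proposition}\label{local}
Let $\gamma$ be an arc in $\fm$ with $\gamma(0)$ nilpotent, such that $Y_{\chi(\gamma)}$ is smooth or has a simple singularity at the origin. Then the ring of functions on $\hat X_\gamma$ is $H^*(U/U',\C)$, where $U$ is compact and simply connected with Weyl group $W_Y$, and $U'$ is the fixed group of an inner automorphism of order at most two.
\end{proposition}

\begin{proof}
The statement only involves $\fg$, so we take $G^c$ to be adjoint.

\medskip\noindent\emph{Step 1: the auxiliary curve.} Choose $N$ large, a curve $\Sigma'$ of gonality greater than $N+4$, and distinct points $x_0,x_1\in\Sigma'$. On the trivial $H$-bundle take a Higgs field that agrees with $\gamma$ modulo $t^N$ at $x_0$, agrees with $f_0+te_r$ modulo $t^2$ at $x_1$, and is otherwise general. Let $a'$ be its image under $h$. In this proof $\cA$, $\cN$ and $\cZ$ refer to $\Sigma'$.

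The discriminant defines a reduced divisor in $\fm$, and the $1$-jet of the Higgs field can be prescribed at any third point. So $a'$ is transverse to the discriminant away from $x_0$ and $x_1$. By finite determinacy, $Y_{a'}$ has the given singularity over $x_0$, and it is smooth elsewhere. By (\ref{product}) and Lemma \ref{jet}, the germ at our pair of the fibre over $a'$ is $\hat X_\gamma$.

Any Higgs field over $a'$ takes at $x_1$ a nilpotent value $y$ with $\nabla p_r(y)\neq0$. This vector has weight $2m_r$ for an $\mathfrak{sl}_2$-triple through $y$, which forces $y$ to be regular. The automorphism group of a polystable Higgs bundle over $a'$ is reductive and embeds in the unipotent centraliser of $y$, so it is trivial. Hence, over a small neighbourhood $\Omega$ of $a'$, all points of $\cM_{G^c}$ are stable and simple, and $\cN$ is a smooth fine moduli space of pairs.

The partial derivatives $\partial F/\partial a_d$ generate, over $\C\{t\}$, the first order deformations of the singularity that preserve the symmetry. For $N$ large the classifying map $\Omega\to V/W_Y$ is therefore a submersion. We may write $\Omega=(V_0/W_Y)\times\Omega_0$ with $V_0\subset V$ and $\Omega_0$ balls, so that $\Delta=\{b\in\Omega:Y_b\text{ is singular}\}$ is the image of the mirrors. A tangency with the discriminant makes $Y_b$ singular. So $\cZ$ is \'etale over $\Omega\setminus\Delta$, by Proposition \ref{divisor}(d) and purity of the branch locus.

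\medskip\noindent\emph{Step 2: the monodromy.} By (K2), the everywhere regular pairs over $b\in\Omega$ are classified by $H^1(\Sigma',\cS_b)$, where $\cS_b$ is the sheaf of automorphisms of the Hitchin pair. For general $b$ this is the $\mathbb Z_2$-vector space $P[2]$ of points of order two, and the monodromy acts on it linearly. We claim that a small loop around $\Delta$ acts by a \emph{transvection}, that is, by an involution whose fixed space is a hyperplane.

Let $b$ be a general point of a component of $\Delta$. The bundles $K^{m_i+1}$ separate $2$-jets at any two points. Also, $Y_b$ is singular over a given point of the discriminant only if $b'$ satisfies a non-trivial linear condition there. A count of conditions then shows that $b$ is transverse to the discriminant, except for one simple tangency near $x_0$. By Proposition \ref{divisor} the loop acts as an involution, whose fixed vectors correspond to the regular pairs over $b$.

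The sheaf $\cS_b$ has generic rank $r$, and rank $r-1$ where $b$ meets the discriminant. Its Euler characteristic is thus one more than that for a general point of $\Omega$. In both cases $H^0$ vanishes. In both cases $H^2$ is the space of $W$-coinvariants of the generic stalk, because the cameral cover is irreducible: over a disc around $x_1$ it is the Milnor fibre of a reduced complete intersection curve germ, which is connected. So the dimension of $H^1$ drops by one at $b$, as claimed.

\medskip\noindent\emph{Step 3: the local model.} The kernel of $\pi_1(\Omega\setminus\Delta)\to W_Y$ is normally generated by the squares of these loops. So the monodromy factors through $W_Y$, and by normality
\[\cZ|_\Omega=\bigsqcup_{v\in P[2]/W_Y}(V_0/W_v)\times\Omega_0,\]
where $W_v$ is the stabiliser of $v$. Every divisor on this space is $\Q$-Cartier. Theorem \ref{A} now shows that $\cN=\cZ$ over $\Omega$. Since $\cN$ is smooth, each $W_v$ is generated by reflections, by the Chevalley--Shephard--Todd theorem. The ring of functions on $\hat X_\gamma$ is
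\begin{equation}\label{ring}
\C[V]^{W_v}\big/\big(\C[V]^{W_Y}_+\big)
\end{equation}
for some $v$.

\medskip\noindent\emph{Step 4: the stabilisers.} Write the action of the simple reflections on $P[2]$ as $s_i(v)=v+\ell_i(v)v_i$, with $\ell_i$ and $v_i$ non-zero. For $i\neq j$, the product $s_is_j$ acts with order three if both of $\ell_i(v_j)$ and $\ell_j(v_i)$ are non-zero, and with order four if exactly one of them is.

If both vanish, then $s_i$ and $s_j$ commute on $P[2]$. Choose $v$ with $\ell_i(v)=\ell_j(v)=1$. No reflection in $\langle s_i,s_j\rangle$ fixes $v$. But $W_v\cap\langle s_i,s_j\rangle$ is the stabiliser of a point of $V$ in the reflection group $W_v$, so it is generated by reflections, and hence is trivial. Thus $s_i$ and $s_j$ commute in $W_Y$.

The possible orders of $s_is_j$ in $W_Y$ are $2$, $3$, $4$ and $6$. Comparing cases, $(\ell_j(v_i))$ is the reduction modulo two of the Cartan matrix of a root system with Weyl group $W_Y$. So $\alpha_i\mapsto\ell_i$ extends to an equivariant homomorphism $\alpha\mapsto\ell_\alpha$ on the root lattice, and $s_\alpha$ fixes $v$ if and only if $\ell_\alpha(v)=0$. Therefore $W_v$ is the Weyl group of the fixed group $U'$ of the inner automorphism that acts on root spaces by $(-1)^{\ell_\alpha(v)}$. By Borel's theorem \cite{Bo}, the ring (\ref{ring}) is $H^*(U/U',\C)$.
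\end{proof}

Suppose now that $a\in\cA$ and that $Y_a$ has only simple singularities, so that $a\in\cA_{red}$. By (\ref{product}), (\ref{levi}) and Proposition \ref{local}, the local ring of the fibre at any pair over $a$ is the cohomology ring of a product of symmetric spaces. It is Artinian, so the variety $\cL_a$ is countable, and hence finite.

The deformation space of such a pair is cut out in $\mathbb H^1(C)$ by $\dim\mathbb H^2(C)$ equations, and has dimension $n=\dim\mathbb H^1(C)-\dim\mathbb H^2(C)$. It is thus a complete intersection, and $h$ is flat on it. Theorems \ref{B} and \ref{C} will follow once we show that all other fibres are infinite.

\section{Fibres with non-simple singularities}\label{sec:inf}

In each remaining fibre we shall find infinitely many real points by modifying the Hitchin pair at one point of $\Sigma$.

\subsection{Reduced cameral covers}

By Arnold's classification \cite{AGV}, an isolated singularity of $Y_a$ fails to be simple exactly when, in suitable coordinates, its equation has one of the forms
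\begin{equation}\label{nonsimple}
w_1^2+(w_2,w_3,w_4)^3,\qquad w_1^2+w_2^2+(w_3,w_4)^4,\qquad w_1^2+w_2^2+(w_3,w_4^2)^3,
\end{equation}
where the last term stands for an element of the given ideal. For a general element, the general hyperplane section has type $D_4$, $A_3$ or $A_2$ respectively.

Suppose that $a(0)=0$ and that $Y_a$ has such a singularity at the origin. We shall use two observations.
\begin{itemize}
\item[(i)] Let $\fg'$ have type $D$ or $E$. The quadratic part of $F(x,y,z;a(t))$ is $z^2+t\,\ell(x,y,t)$. Since the corank is at least two, $\ell$ is a multiple of $t$. In type $D$ we have $\ell=0$, since otherwise the residual cubic would not be a cube.
\item[(ii)] Let $\fg$ have type $C_r$ with $r\geq3$. The plane curve $F-yz=0$ has multiplicity at least three and its cubic part is a cube, so it has no term $x^2t$. Hence $F-yz\in(t,x^2)^3$.
\end{itemize}

The curves in the next lemma are analogues of the Hessenberg varieties of \cite{GKM}.

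\begin{lemma}\label{seven}
Let $\fg$ be one of the seven algebras in the table below. If $a(0)=0$ and $Y_a$ has an isolated non-simple singularity at the origin, then $X_{\kappa(a)}$ contains a projective curve.
\end{lemma}

\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\fg&\nu&\eta=\nu\rho^\vee-\psi^\vee\\\hline
A_2&2&(1,0,-1)\\
A_3&1&(\frac12,\frac12,-\frac12,-\frac12)\\
C_2&1&(\frac12,\frac12)\\
G_2\subset B_3\subset D_4&\frac12&(\frac12,0,\frac12,0)\\
C_3&\frac12&(\frac14,\frac34,\frac14)
\end{array}
\]

\begin{proof}
We first check that $\ord a_d\geq\nu d$ for each basic invariant. For $A_2$ this is the usual criterion for $x^3+a_2x+a_3$ to be non-simple. For $A_3$ and $C_2$, the plane curve meets $t=0$ with multiplicity four. A triple point in $(w_3,w_4^2)^3$ meets a smooth curve with multiplicity three or at least six, so our curve has a quadruple point. The other cases follow from (i) and (ii).

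Hence $\Ad(t^{-\nu\rho^\vee})\kappa(a)=t^\nu y(t)$ with $y\in\fm[[t]]$. The eigenvalues of $\nu\rho^\vee$ on $\fh$ are integers. So for $k\in\tilde H$ the element
\[\hat k=t^{\nu\rho^\vee}k\,t^{-\eta}=(t^{\nu\rho^\vee}k\,t^{-\nu\rho^\vee})\,t^{\psi^\vee}\]
lies in $\tilde H((t))$, and $k\mapsto\hat k$ embeds in ${\rm Gr}$ the flag variety of $\tilde H$ defined by $\eta$. This variety has positive dimension. Indeed, in type $C$ the root $\varepsilon_1+\varepsilon_2$ has even height and does not vanish on $\eta$, and in the other types $\fh$ is semisimple. We have
\[\Ad(\hat k^{-1})\kappa(a)=t^\nu\Ad(t^\eta)\Ad(k^{-1})y(t).\]

When $\nu=\frac12$, the eigenvalues of $\eta$ on $\fm$ are those in $\frac12+\mathbb Z$. The table then shows that, except for $C_3$, all eigenvalues on $\fm$ are at least $-\nu$. In these cases the whole flag variety lies in $X_{\kappa(a)}$.

For $C_3$ we have $\tilde H=GL(3,\C)$ and $\fm=S^2\C^3\oplus S^2(\C^3)^*$, and the flag variety is $\mathbb P^2$. The only eigenvalue below $-\frac12$ is $-\frac32$, and it has multiplicity one. The condition is that this coordinate of $\Ad(k^{-1})y(0)$ vanish, which is one quadratic equation on $\mathbb P^2$.
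\end{proof}

\begin{proposition}\label{curve}
Let $a$ be an analytic arc in $\fc$ that is not contained in the discriminant. If $Y_a$ has a non-simple singularity over $t=0$, then $X_{\kappa(a)}$ contains a projective curve.
\end{proposition}

\begin{proof}
We use induction on $r$; for $r=1$ all singularities are simple. If $a(0)\neq0$, we apply (K3) to $\kappa(a)$. The arcs $\gamma_i$ are regular at $0$, so by (K2) they are conjugate to Kostant sections. The claim follows from (\ref{levi}) and the induction hypothesis.

Assume then that $a(0)=0$, and that $\fg$ is not covered by Lemma \ref{seven}. We shall deform $a$ to arcs $a_\epsilon$ that keep a non-simple singularity over $t=0$ and satisfy $a_\epsilon(0)\neq0$ for small $\epsilon\neq0$. By versality, it is enough to deform the equation of $Y_a$, preserving the symmetry, so that the origin stays non-simple while the Du Val type of the section $t=0$ changes there.
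\begin{itemize}
\item If $\fg$ is simply laced, add $\epsilon$ times a general element of the ideal in (\ref{nonsimple}), and make a general linear change of coordinates that tends to the identity with $\epsilon$. The section acquires type $A_2$, $A_3$ or $D_4$.
\item For $B_r$ with $r\geq4$ add $\epsilon x^3$, and for $C_r$ with $r\geq4$ add $\epsilon x^6$. The singularity stays non-simple by (i) and (ii).
\item For $F_4$, add $\epsilon xy^2$ if $\ell=0$. Otherwise replace $t$ by $t+\epsilon x$, which gives a section of type $A$.
\end{itemize}

By the case already treated, $X_{\kappa(a_\epsilon)}$ contains a curve for each small $\epsilon\neq0$. For uncountably many $\epsilon$ these curves lie in one projective subvariety $S\subset{\rm Gr}$. The sets $X_{\kappa(a_\epsilon)}\cap S$ form a proper analytic family over a disc. By semicontinuity, its fibre at $\epsilon=0$ has positive dimension.
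\end{proof}

Let $a\in\cA_{red}$, and suppose that $Y_a$ has a non-simple singularity over $x\in\Sigma$. Proposition \ref{curve} gives a curve of modifications of the Hitchin pair at $x$. An isomorphism between two of them restricts to an automorphism of the Hitchin pair on $\Sigma\setminus\{x\}$, and these automorphisms form a finite group. So the curve contains infinitely many isomorphism classes, and $\cL_a$ is infinite by Lemma \ref{red}.

\subsection{Non-reduced cameral covers}

\begin{proposition}
If $a\notin\cA_{red}$, then $\cL_a$ is infinite.
\end{proposition}

\begin{proof}
We may take $G^c$ to be simply connected. If $r=1$ then $a=0$, and $\cL_a$ contains $(L\oplus L^*,0)$ for every $L$ of degree zero. Let $r\geq2$, and let $(E_0,\Phi_0)$ be given by the Hitchin pair.

Near a general point $x\in\Sigma$, the centraliser $\fl$ of the semisimple part of $\Phi_0$ has constant type and is not abelian. By (K2) and (K3) we may assume that the component of $\Phi_0$ in a simple factor $\fl_1$ is the constant principal nilpotent $f_0$ of $\fl_1$. We modify the pair at $x$ by $t^{\psi^\vee}$, where $\psi$ is now the highest root of $\fl_1$. Since $\psi^\vee$ is dominant and non-zero, $\Ad(t^{-\psi^\vee})f_0$ is holomorphic, and irregular at $t=0$. The new Higgs bundle $(E_x,\Phi_x)$ is thus real, and irregular exactly at $x$. Different points give non-isomorphic Higgs bundles, and it remains to prove that these are stable.

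An invariant reduction of $E_x$ to a maximal parabolic subgroup defines a line subbundle $L_x$ in the bundle associated to a fundamental weight $\varpi$. We must show that $\deg L_x<0$. Away from $x$ the reduction agrees with an invariant reduction of $E_0$, whose line subbundle $L_0$ satisfies
\[\deg L_x\leq\deg L_0+\max_{\beta>0}\langle\varpi,\beta^\vee\rangle.\]

By the Bruhat decomposition, a Borel subalgebra that meets $f_0+\fb$ is opposite to $\fb$. So $L_0$ projects isomorphically onto the lowest weight summand $K^{-\langle\varpi,\rho^\vee\rangle}$, and
\[\deg L_0=-(g-1)\sum_{\beta>0}\langle\varpi,\beta^\vee\rangle.\]
For $r\geq2$ the sum has at least two positive terms. Hence $\deg L_x<0$.
\end{proof}

This completes the proofs of Theorems \ref{B} and \ref{C}.

\section{Examples and further questions}\label{sec:further}

\begin{example}
For $SL(2,\mathbb R)$, a zero of order $d$ of the quadratic differential gives a singularity $A_{d-1}$. A Higgs field with off-diagonal entries $t^k$ and $t^{d-k}$ is deformed by factorising $t^d$ into monic polynomials of degrees $k$ and $d-k$. The resulting ring is the cohomology of the Grassmannian of $k$-planes in $\C^d$.
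\end{example}

\begin{example}
Let $G^c$ be simply laced. By Theorem \ref{C}, a singular point of $Y_a$ multiplies the length of the local ring by the Euler characteristic of a symmetric space. The factor is one of $1,27,36$ for type $E_6$, one of $1,56,63,72$ for $E_7$, and one of $1,120,135$ for $E_8$.
\end{example}

\begin{example}
For split $G_2$, the fibre over $(a_2,a_6)$ is infinite exactly when the discriminant vanishes identically, or some zero of $a_2$ is a zero of $a_6$ of order at least three.
\end{example}

Two points are not settled here. Theorem \ref{A} describes the normalisation $\cN$, and we have not studied the identifications made by the finite map $\cN\to\cL$, which is an isomorphism over the Zariski dense representations. Also, although the theorem determines every fibre of $\cN$, it gives no closed formula for the dimension of an infinite one. It would be interesting to express this dimension in terms of the singularities of $Y_a$.

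\end{document}
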